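# Complete Picard–Fuchs Systems of Toric Calabi–Yau Varieties and Their Large Radius Limits

Claude

*Autonomous unpublished manuscript*

We give closed formulas for a finite set of differential operators which generate the full annihilator of the periods of a toric Calabi–Yau hypersurface or complete intersection. The result holds in every dimension, in the Weyl algebra itself, and with no unimodularity hypothesis. The operators to be added to the GKZ system come from stresses on the faces of odd codimension, and their number is governed by the toric $g$-vector. Together with the GKZ relations they account for all principal parts at the limit point of every regular triangulation. In particular we obtain a combinatorial construction of the Picard–Fuchs system for the singular models of type III, which Hosono, Lian and Yau left open.

## 1. Introduction

Computations in mirror symmetry begin with the Picard–Fuchs equations of a Calabi–Yau family. For toric families the periods satisfy a GKZ hypergeometric system [4,5]. This system has further solutions, so it contains only some of the equations.

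Hosono, Lian and Yau [1] treated the models whose polyhedron has a unimodular maximal triangulation, called types I and II. They found a finite set of GKZ operators whose principal parts at the large radius limit present the intersection ring of the *ambient space* (see also [3]). To reach the Picard–Fuchs system and the intersection ring of the *hypersurface*, they added the operators coming from automorphisms [2] and then factorized, one model at a time. For the remaining models, of type III, they also needed relations from the Jacobian ring, for which they had no combinatorial description.

The description of the *solutions* proposed in [1] is known as the hyperplane conjecture. After work of Stienstra [6], Iritani [7] and Lian–Zhu [8], it was proved for hypersurfaces, orbifolds included, by Lee [9].

Less is known about the *equations*, a question also raised by Cox and Katz [10]. The system extended by automorphisms is complete for hypersurfaces in $\mathbf P^n$ [11]. Mann and Mignon [12] describe the full system as a quotient ideal, for ample line bundles on a smooth toric variety. The irreducible quotient of a GKZ module and its other composition factors are studied in [13,14,15]. Grimm and Hoefnagels [16] attach reduction operators to resonant faces, and the simplest of the operators below are of their kind. To our knowledge, no general formula for generators has been given.

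We show that the missing operators are
$$Z_{c,\mu}=\sum_{|B|=k+1}\mu[B]\;a^B\,\nabla_{c+\nu_B}.$$
Here $c$ is a lattice point interior to a face of codimension $2k+1$, and $\mu$ is a stress transverse to that face. The coefficient $\mu[B]$ is an explicit sum of determinants. The operator $\nabla$ is also explicit, and for types I and II it is a monomial in the derivatives. The automorphism operators of [1,2] are the special case in which $k=0$ and $c$ has degree one.

In section 2 we construct these operators and state the first main result (2.11): together with the GKZ operators, finitely many of them generate the Picard–Fuchs ideal.

In section 3 we prove the underlying statement in commutative algebra, using the intersection cohomology of fans.

In section 4 we prove (2.11) and show in what sense it is optimal. We then prove the second main result, (4.7) and (4.9). It carries the theorem of [1] on principal parts from the GKZ system to the Picard–Fuchs system, and from types I and II to all models.

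In section 5 we decide exactly when the extended system of [1,2] generates the Picard–Fuchs ideal, and give examples.

## 2. Toric Geometry and the Stress Operators

### 2.1. Periods and the GKZ system

Let $A_1,\dots,A_r\subset\mathbf Z^n$ be finite sets containing $0$, such that $0$ is interior to the Minkowski sum of their convex hulls. Let $f_j$ be the general Laurent polynomial with exponents in $A_j$. In [1], $r=1$ and $A_1$ consists of the lattice points of a reflexive polyhedron $\Delta^*$. Our setting also contains all nef partitions, and the subfamilies obtained by dropping monomials other than the origin and the vertices.

Choose a smooth projective toric variety $Y$ whose fan refines the normal fans of the polytopes $\operatorname{Conv}A_j$. The $f_j$ are then sections of globally generated line bundles. Their common zero locus $\mathcal X$, in the product of the coefficient space with $Y$, is a vector bundle over $Y$ and hence smooth. We assume that the general fibre $\mathcal X_a$ is nonempty. By the condition on the origin, the form
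$$\Omega=\operatorname{Res}\ \frac{1}{f_1\cdots f_r}\,\frac{dX_1}{X_1}\wedge\dots\wedge\frac{dX_n}{X_n}\tag{2.1}$$
has no poles on the toric boundary. The periods are $\Pi=\int_\gamma\Omega$ with $\gamma\in H_{n-r}(\mathcal X_a)$. The *Picard–Fuchs ideal* $\mathcal J$ is their common annihilator in the Weyl algebra $\mathcal D=\mathbf C[a]\langle\partial\rangle$.

Put $d=n+r$. Let $A=\{\nu_i\}\subset\mathbf Z^r\times\mathbf Z^n$ be obtained by placing $A_j$ over the $j$-th unit vector, so that each $\nu_i$ has a coefficient $a_i$. We use the following notation.

- $Am=\sum m_i\nu_i$, and $L=\{l\in\mathbf Z^A\mid Al=0\}$.
- $\deg$ is the linear function equal to $1$ on $A$.
- For a set of indices $B$, $a^B=\prod_{i\in B}a_i$ and $\nu_B=\sum_{i\in B}\nu_i$. Its indicator vector is $\mathbf 1_B$.
- $O$ is the set of indices of the $r$ origins, and $e=\nu_O$.
- $\theta_i=a_i\partial_i$, and $[\theta]_m=a^m\partial^m$, a product of falling factorials.

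The ideal $\mathcal J$ contains the GKZ ideal $\mathcal H$ [5], which is generated by
$$\partial^{l_+}-\partial^{l_-}\ \ (l\in L),\qquad E_u+\langle u,e\rangle,\quad\text{where } E_u=\sum_i\langle u,\nu_i\rangle\theta_i .\tag{2.2}$$
We write $(E)$ for the ideal of $\mathbf C[\theta]$ generated by the $E_u$.

Let $K$ be the cone spanned by $A$. Its interior contains $e$. For a face $F$, possibly the apex, $d_F$ is its dimension, $F^\circ$ its relative interior, and $A_F=A\cap F$. We write $i\in F$ for $\nu_i\in F$. Each facet $H$ has a primitive defining function $h_H:\mathbf ZA\to\mathbf Z$, nonnegative on $K$. The letter $c$ always denotes a point of $\mathbf ZA$.

We say that $A$ *has no holes* if $K^\circ\cap\mathbf ZA=e+\mathbf NA$. This holds for types I and II, because an interior point is then a positive integral combination of the vertices of a simplex containing $e$.

### 2.2. Contiguous periods

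We use the modules of Borisov and Horja [17]. Let $Q\subset\mathbf ZA$ be nonempty with $Q+\mathbf NA\subset Q$. Let $W(Q)$ be the free $\mathbf C[a]$-module on symbols $\Phi_c$ $(c\in Q)$, with $\partial_i\Phi_c=\Phi_{c+\nu_i}$. Give $a^m\Phi_c$ the *weight* $c-Am$. The maps
$$\varepsilon_u(a^m\Phi_c)=a^m\Big(\langle u,c\rangle\Phi_c+\sum_i\langle u,\nu_i\rangle a_i\Phi_{c+\nu_i}\Big)\tag{2.3}$$
are commuting $\mathcal D$-linear endomorphisms. In weight $c$, $\varepsilon_u$ acts as $E_u+\langle u,c\rangle$.

Put $M(Q)=W(Q)/\sum_u\varepsilon_uW(Q)$. Then $M(e+\mathbf NA)=\mathcal D/\mathcal H$, with generator $\Phi_e$. Write $M=M(K^\circ)$.

> **(2.4)** *For $Q\subset K^\circ$, the natural map $M(Q)\to M$ is an isomorphism. In particular $M=\mathcal D/\mathcal H$, and each $\Phi_c$ generates $M$.*

Indeed, $\mathbf NA$ contains a translate of $K\cap\mathbf ZA$. So there is an $s$ such that $Q$ contains every $c$ with $h_H(c)>s$ for all $H$. Set
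$$b=\prod_H\prod_{j=1}^s\big(1-\varepsilon_{h_H}/j\big).\tag{2.5}$$
By (2.3), the factor $(H,j)$ sends the span of the $\Phi_c$ with $h_H(c)\ge j$ into the span of those with $h_H(c)>j$. It lowers no facet function. Hence $b$ maps $W(K^\circ)$ into $W(Q)$. It commutes with the $\varepsilon_u$ and is congruent to $1$ modulo them, so it induces the inverse map.

We thus have explicit operators $\nabla_c$ with $\Phi_c=\nabla_c\Phi_e$ in $M$, for all $c\in K^\circ$. If $c=e+Am$ with $m\in\mathbf N^A$, take $\nabla_c=\partial^m$. Otherwise expand $b\Phi_c=\sum p_{c'}(a)\Phi_{c'}$ for $Q=e+\mathbf NA$, and take $\nabla_c=\sum p_{c'}(a)\nabla_{c'}$. Modulo $\mathcal H$, the result does not depend on any choice.

The next description of $\mathcal J$ is known in various forms [6,13]. We include a proof in the generality we need.

> **(2.6)** *The submodule $\mathcal J/\mathcal H$ of $M$ is the kernel $\mathcal N$ of $M\to M(\mathbf ZA)$.*

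We first show that $\mathcal N$ contains every proper submodule. Since $a^m\Phi_{c+Am}=[\theta]_m\Phi_c$, the weight space $M(\mathbf ZA)_c$ is the coordinate ring of the affine space $\{z\mid Az=-c\}$. The operator $\partial^m$ acts on these spaces bijectively, by $p(\theta)\mapsto p(\theta+m)$. For $c\in K^\circ$ we have $M_c=M(\mathbf ZA)_c$, so $\mathcal N\ne M$.

Let $M'\not\subset\mathcal N$ be a submodule. It is graded, because the $E_u$ separate the weights. Applying derivatives, we find $c\in K^\circ$ such that $M'_c$ is a nonzero ideal. Let $V$ be its zero set. As $L$ is Zariski dense in $L\otimes\mathbf C$, finitely many translates $V-l_j$ $(l_j\in L)$ have empty intersection. Choose $m\in\mathbf N^A$ with all $m+l_j\ge0$. The ideals $\partial^{m+l_j}M'_c$ have no common zero, so $\Phi_{c+Am}\in M'$. By (2.4), $M'=M$.

Now the projection $p:\mathcal X\to\mathbf C^A$ is a projective morphism of smooth varieties. By the decomposition theorem [18], the $\mathcal D$-module $H^0p_+\mathcal O_{\mathcal X}$ is semisimple. The form $\Omega$ defines a global section of it. Over the locus where $p$ is smooth, this section is the class of $\Omega$ in the Gauss–Manin bundle, whose annihilator is $\mathcal J$. Thus $\mathcal D/\mathcal J$ is a nonzero semisimple quotient of $M$. Since $\mathcal N$ is the only maximal submodule, (2.6) follows.

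### 2.3. Stresses

For a face $F$, let $w_i$ $(i\notin F)$ be the image of $\nu_i$ in $\mathbf R^d/\mathbf RF$, and let $K/F$ be the image of $K$. Choose one $w_i$ on each ray of $K/F$, and a triangulation $T_F$ of $K/F$ using these vectors. Simplices are regarded as sets of indices.

Suppose that $F$ has codimension $2k+1$. Then $K/F$ is the cone over a polytope of dimension $2k$. We denote by $g(F)$ the component $g_k$ of its toric $g$-vector [19]. Thus $g(F)=1$ for a facet, and $g(F)=m-3$ if the polytope is an $m$-gon.

A *stress* at $F$ (cf. [20,21]) is a complex function $\mu$ on the $k$-element simplices of $T_F$, zero on those not contained in the boundary of $K/F$, such that
$$\sum_{i\notin\tau'}\mu(\tau'\cup i)\,w_i\ \in\ \operatorname{span}\{w_j\mid j\in\tau'\}\tag{2.7}$$
for each $(k-1)$-element simplex $\tau'$. For $k=0$ a stress is a number. For $k=1$ it is a linear relation among the rays.

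Fix a volume form on $\mathbf R^d/\mathbf RF$. Fix also a vector $v$ interior to $K/F$ and lying on no hyperplane spanned by some of the $w_i$. For any set $B$ of $k+1$ indices outside $F$, define
$$\mu[B]=\sum_{\tau:\ v\,\in\,\operatorname{cone}(w_B)-\operatorname{cone}(w_\tau)}\mu(\tau)\,|\det(w_\tau,w_B)|,\qquad q_\mu=\sum_B\mu[B]\,\theta^B.\tag{2.8}$$
Here $w_B$ denotes the family $(w_i)_{i\in B}$. The formula is modelled on the fan displacement rule of Fulton and Sturmfels [21]. Displacement by a generic vector also appears in the pairing of GKZ solutions of Borisov and Han [22].

Let $I_F\subset\mathbf C[\theta]$ be the ideal spanned by the monomials whose support lies in no facet containing $F$.

> **(2.9)** *The polynomial $q_\mu$ lies in $I_F$, and in the ideal generated by the $E_u$ with $u|_F=0$.*

If $B$ lies in a facet $H\supset F$, then $h_H\le0$ on $\operatorname{cone}(w_B)-\operatorname{cone}(w_\tau)$, whereas $h_H(v)>0$. This proves the first assertion.

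For the second, move $v$ along a generic path to the interior of $-K/F$. There the sum (2.8) is zero, because each $\tau$ with $\mu(\tau)\neq0$ lies in a facet. Suppose that $v$ crosses a hyperplane $u=0$. The jump of $q_\mu$ is a sum over the simplicial cones $\operatorname{cone}(w_{B'})-\operatorname{cone}(w_{\tau'})$ which span this hyperplane and contain the crossing point. Up to a constant factor, such a cone contributes
$$\mu(\tau')\,\theta^{B'}\sum_i\langle u,w_i\rangle\theta_i\quad\text{if }|\tau'|=k,\qquad\quad \theta^{B'}\sum_i\mu(\tau'\cup i)\langle u,w_i\rangle\quad\text{if }|\tau'|=k-1 .$$
The first expression is a multiple of $E_u$, and the second vanishes by (2.7). This proves (2.9).

For $c\in F^\circ$ and $\mu[B]\ne0$, the point $c+\nu_B$ is interior to $K$. We may therefore define the *stress operator*
$$Z_{c,\mu}=\sum_B\mu[B]\,a^B\,\nabla_{c+\nu_B}.\tag{2.10}$$
The element $Z_{c,\mu}\Phi_e$ of $M$ is represented by $q_\mu(\theta)\Phi_c$. By (2.9) it vanishes in $M(K)$, and hence in $M(\mathbf ZA)$. So $Z_{c,\mu}\in\mathcal J$. Our first main result is the converse.

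> **(2.11)** *For each face $F$ of odd codimension, choose representatives $C_F\subset F^\circ$ of the finite group $(\mathbf ZA\cap\mathbf RF)/\mathbf ZA_F$. The Picard–Fuchs ideal $\mathcal J$ is generated by $\mathcal H$ and the operators $Z_{c,\mu}$, where $c\in C_F$ and $\mu$ runs through a basis of the stresses at $F$.*
>
> *More precisely, the stresses at $F$ map linearly onto a space $V_F$ of dimension $g(F)$, and any $g(F)$ stresses which map to a basis suffice.*

We fix such a choice of $g(F)$ stresses for each $F$ and call them *basic*.

**Example: the mirror of the anticanonical curve in $\mathbf P^1\times\mathbf P^1$.** Let $f=a_0+a_1X_1+a_2X_2+a_3/X_1+a_4/X_2$. The apex has codimension three and carries the stress $\mu=(-1,1,-1,1)$. With $v=(1,\frac13,-\frac14)$ we find
$$Z_{0,\mu}=a_0a_1\partial_1-a_0a_4\partial_4+2(a_1a_3-a_2a_4)\partial_0 .$$
This first order operator has quadratic coefficients, unlike those coming from automorphisms.

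## 3. Pure Sheaves, Stresses and Relations

### 3.1. Pure sheaves on the faces of $K$

We recall the theory of [23,24]. Let $S_G$ be the ring of complex polynomial functions on $\mathbf RG$, with linear functions in degree one, and put $S=S_K$. A bar denotes reduction of a module modulo the linear functions. The symbol $(-i)$ raises degrees by $i$.

A *sheaf* $\mathcal F$ assigns to each face $G$ a graded $S_G$-module $\mathcal F_G$, bounded below, with compatible restriction maps to smaller faces. Put
$$\mathcal F_{\partial G}=\varprojlim_{G'<G}\mathcal F_{G'},\qquad \mathcal F_G^\circ=\ker(\mathcal F_G\to\mathcal F_{\partial G}).$$
The sheaf is *pure* if each $\mathcal F_G$ is free and maps onto $\mathcal F_{\partial G}$. A morphism between pure sheaves which is given on a subfan therefore extends to all faces.

The *minimal sheaf* $\mathcal L^F$ is the pure sheaf which vanishes on faces not containing $F$, equals $S_F$ at $F$, and satisfies $\overline{\mathcal L^F_G}\cong\overline{\mathcal L^F_{\partial G}}$ for $G>F$.

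For $G>F$ put $t=d_G-d_F$. The module $\mathcal L^F_{\partial G}$ is free over a polynomial subring of $S_G$ with one variable fewer. Its reduction over this subring has as Betti numbers the toric $h$-vector $(h_0,\dots,h_{t-1})$ of a cross section of $G/F$. The remaining variable acts on this reduction with the hard Lefschetz property [23,24,25]. Its cokernel is $\overline{\mathcal L^F_G}$. Its kernel, with degrees raised by one, is $\operatorname{Tor}_1(\mathcal L^F_{\partial G},\mathbf C)=\overline{(\mathcal L^F_G)^\circ}$. We use the following consequence.

> **(3.1)** *The module $\mathcal L^F_G$ is generated in degrees $<t/2$, and $(\mathcal L^F_G)^\circ$ vanishes in degrees $\le t/2$. If $G=K$ and $t=2k+1$, then $(\mathcal L^F_K)^\circ$ has dimension $g(F)$ in degree $k+1$.*

Every pure sheaf $\mathcal F$ is a direct sum of sheaves $\mathcal L^F(-i)$. The usual proof allows infinite rank. Lift a homogeneous basis of each $\ker(\overline{\mathcal F_F}\to\overline{\mathcal F_{\partial F}})$ to $\mathcal F_F^\circ$, and extend each lift to a morphism $\mathcal L^F(-i)\to\mathcal F$. By induction on the faces and Nakayama's lemma, their sum is an isomorphism. In particular, a degree zero endomorphism of $\mathcal L^F$ which is nonzero at $F$ is invertible.

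We shall study the additive functor
$$\operatorname{Rel}(\mathcal F)=\ker\big(\overline{\mathcal F_K^\circ}\to\overline{\mathcal F_K}\big).\tag{3.2}$$
It vanishes on $\mathcal L^K$, and $\operatorname{Rel}(\mathcal L^F)=\overline{(\mathcal L^F_K)^\circ}$ for $F<K$. Let $\operatorname{Rel}_{>F}(\mathcal F)$ be the sum of the images of the spaces $\operatorname{Rel}(\mathcal L^G(-i))$ under all morphisms $\mathcal L^G(-i)\to\mathcal F$ with $G>F$.

Two sheaves will be needed. Both vanish on faces not containing $F$, and a linear function $u$ acts on them as $E_u$.

- For $G\ge F$, let $\mathcal R^F_G=\mathbf C[\theta_i\mid i\in G]$. Then $(\mathcal R^F_K)^\circ=I_F$.
- Choose a basis $B_F\subset A_F$ of $\mathbf RF$. For $G\ge F$, let $\mathcal T^F_G$ be the Stanley–Reisner ring of the part of the join $B_F*T_F$ lying in $G$. This is a quotient of $\mathcal R^F_G$.

These sheaves are pure, as are the subsheaves $\theta^\sigma\mathcal T^F$ for $\sigma\in T_F$. Surjectivity is clear on monomials. Freeness holds because triangulated balls and their stars are Cohen–Macaulay, and the vertices of each simplex are linearly independent.

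### 3.2. Relations above the middle degree

The following statement is the reason why only odd codimensions occur.

> **(3.3)** *Let $F$ have codimension $t>0$. Then $\operatorname{Rel}_{>F}(\mathcal L^F)$ is the part of $\operatorname{Rel}(\mathcal L^F)$ in degrees $>(t+1)/2$. Hence*
> $$V_F:=\operatorname{Rel}(\mathcal L^F)/\operatorname{Rel}_{>F}(\mathcal L^F)$$
> *is zero for even $t$. For $t=2k+1$ it is concentrated in degree $k+1$ and has dimension $g(F)$.*

The statement is akin to the partition of unity for affine stresses [27]. The use of minimal complexes below is in the spirit of [26].

Consider first a nonzero morphism $\mathcal L^G(-j)\to\mathcal L^F$ with $F<G<K$. Let $G'$ be a minimal face at which it is nonzero. It sends some generator, of degree at most $j+(d_{G'}-d_G)/2$, to a nonzero element of $(\mathcal L^F_{G'})^\circ$. By (3.1), $2j>d_G-d_F$. Therefore $\operatorname{Rel}(\mathcal L^G(-j))$ lies in degrees at least $j+(d-d_G+1)/2>(t+1)/2$. This gives one inclusion.

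For the other, form the complex of pure sheaves
$$C_j=\bigoplus_{\sigma\in T_F,\ |\sigma|=j}\theta^\sigma\mathcal T^F,$$
whose differential is the alternating sum of inclusions. For each monomial it is the augmented chain complex of a simplex, which is exact unless the monomial involves only $B_F$. So for $G\geq F$ the stalk $C_{\bullet,G}$ is a free resolution of $S_F$ over $S_G$. This has two consequences.

(i) $H_j(\overline{C_{\bullet,G}})=\operatorname{Tor}_j^{S_G}(S_F,\mathbf C)$ lies in degree $j$, and vanishes for $j>d_G-d_F$.

(ii) The map $C_{1,K}^\circ\to C_{0,K}^\circ$ is onto, since a monomial in $B_F$ alone is not interior.

Decompose the terms into minimal sheaves. Exactly one summand is $\mathcal L^F$, and it lies in $C_0$. All the others belong to faces $G>F$. Whenever a component $\mathcal L^G(-i)\to\mathcal L^G(-i)$ of the differential is invertible, split off the corresponding contractible complex. This preserves (i) and (ii). After finitely many steps, every such component is zero at $G$. We claim that now
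$$\mathcal L^G(-i)\text{ is a summand of }C_j\quad\Longrightarrow\quad 2i\le d_G-d_F+j.\tag{3.4}$$

We argue by induction on $d_G$. Suppose a summand violates (3.4). By (3.1) and the inductive hypothesis, the summands of $C_{j\pm1}$ belonging to proper faces of $G$ contribute to $\overline{C_{j\pm1,G}}$ only in degrees at most $(d_G-d_F+j)/2$, which is less than $i$. In degree $i$ these two spaces therefore come only from copies of $\mathcal L^G(-i)$. The generator of our summand is then a cycle in $\overline{C_{j,G}}$ and is not a boundary. By (i), $i=j\le d_G-d_F$. This contradicts the failure of (3.4).

Finally let $x\in\operatorname{Rel}(\mathcal L^F)$ have degree $i>(t+1)/2$. By (ii), it is the image of some $y\in\overline{C_{1,K}^\circ}$ of degree $i$. By (3.4), $y$ has no component in the summands belonging to $K$. So $y$ lies in a sum of spaces $\operatorname{Rel}(\mathcal L^G(-i'))$ with $F<G<K$, and $x\in\operatorname{Rel}_{>F}(\mathcal L^F)$. The assertions about $V_F$ now follow from (3.1).

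### 3.3. Relations in the middle degree

Let $F$ have codimension $2k+1$. Choose a projection of $\mathcal T^F$ onto its summand $\mathcal L^F$, and let
$$\pi_F:\mathcal R^F\to\mathcal T^F\to\mathcal L^F$$
be the composite, with $\pi_F(1)=1$. By (2.9), $q_\mu$ defines an element of $\operatorname{Rel}(\mathcal R^F)$. Let $[\mu]\in V_F$ be the class of its image.

> **(3.5)** *The map $\mu\mapsto[\mu]$ from the stresses at $F$ to $V_F$ is onto.*

Let $R$ be the Stanley–Reisner ring of $T_F$, and $R^\circ$ the ideal of its interior simplices. We can eliminate the variables of $B_F$ using $d_F$ of the forms $E_u$. This identifies $\operatorname{Rel}(\mathcal T^F)$ with $\ker(\overline{R^\circ}\to\overline R)$, where the bars now refer to the $E_u$ with $u|_F=0$. It suffices to show that every element $x$ of degree $k+1$ in this kernel is the class of some $q_\mu$.

Choose a rational vector $w_\infty$ interior to $-K/F$, and join it to the boundary of $T_F$. We obtain a complete simplicial fan. Let $\widehat R$ be its Stanley–Reisner ring, so that $\overline{\widehat R}$ is the cohomology ring of its toric variety. The quotient $\widehat R/R^\circ$ is the Stanley–Reisner ring of the star of $\infty$, which is free over the linear functions. Hence $\overline{R^\circ}\to\overline{\widehat R}$ is injective.

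For the $k$-element simplices of the complete fan, put $\mu(\tau)=\int x\,\theta^\tau$. This is zero if $\infty\in\tau$, since $\theta_\infty R^\circ=0$. It is also zero if $\tau$ is interior to $K/F$. Indeed, $x=\sum E_ux_u$ in $R$, and then $\theta^\tau x=\sum E_u\theta^\tau x_u$ with $\theta^\tau x_u\in R^\circ$. The equations $\int x\,\theta^{\tau'}E_u=0$, for $u$ vanishing on $w_{\tau'}$, give (2.7). Thus $\mu$ is a stress.

The fan displacement rule [21] states that for generic $v$ the class of the diagonal is
$$\sum|\det(w_\tau,w_B)|\ \theta^\tau\otimes\theta^B .$$
The sum runs over pairs of simplices of the complete fan with $|\tau|+|B|=2k+1$ and $v\in\operatorname{cone}(w_B)-\operatorname{cone}(w_\tau)$, and $\int$ is normalized by the chosen volume form. A small perturbation makes our $v$ generic without changing (2.8). Hence
$$x=\sum\mu(\tau)\,|\det(w_\tau,w_B)|\,\theta^B\quad\text{in }\overline{\widehat R}.$$
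No term has $\infty\in B$. For then $B\setminus\infty$ would lie in a facet $H$, and we would get $h_H(v)\le0$. So the right side is the image of $q_\mu$, which proves (3.5).

### 3.4. A spanning set for all relations

Call a pure sheaf $\mathcal F$ *monomial* if it has the following two properties.

- Its $S$-module structure comes from a module structure over the sheaf of rings $G\mapsto\mathbf C[\theta_i\mid i\in G]$.
- There are graded spaces $X_G$ with $\mathcal F_G=\bigoplus_{G'\le G}X_{G'}$, and the restriction maps are the projections.

For example, $\mathcal R^F$ is monomial. Its space $X_G$ is spanned by the monomials for which $G$ is the smallest face containing $F$ and the support.

> **(3.6)** *For a monomial sheaf there is an equality of graded spaces*
> $$X_K\cap(E)\mathcal F_K\ =\ (E)X_K+\sum_{F}\ \sum_{\mu\text{ basic at }F}q_\mu X_F ,$$
> *where $F$ runs over the faces of odd codimension.*

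For homogeneous $x\in X_F$, multiplication by $x$ is a morphism $\mathcal R^F(-\deg x)\to\mathcal F$. So the elements $q_\mu x$ span a subspace $U$ of $\operatorname{Rel}(\mathcal F)$. We must show that $U$ is the whole space. By decomposition, it is enough to prove that $\psi(y)\in U$ for every morphism $\psi:\mathcal L^F(-j)\to\mathcal F$ and every homogeneous $y\in\operatorname{Rel}(\mathcal L^F)$.

We use descending induction on $F$, so that $\operatorname{Rel}_{>F}(\mathcal F)\subset U$. By (3.3), we may assume that $F$ has codimension $2k+1$ and that $y$ has degree $k+1$. Then $y=\pi_F(q_\mu)$ for a linear combination $\mu$ of basic stresses.

The map $\pi_F$ has a section $s$, since its composite with a morphism $\mathcal L^F\to\mathcal R^F$ sending $1$ to $1$ is invertible. The summands of $\ker\pi_F$ either belong to faces $G>F$, or have the form $\mathcal L^F(-i)$ with $i>0$. The latter have no relations of degree $k+1$. Hence $s(y)-q_\mu\in\operatorname{Rel}_{>F}(\mathcal R^F)$. With $x=\psi_F(1)\in X_F$, it follows that $x\,s(y)\in U$.

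It remains to treat $\psi'=\psi-x\,s$, which vanishes at $F$. Let $G>F$ be a face of least dimension at which $\psi'$ is nonzero. Then $\psi'_G$ takes values in $\mathcal F_G^\circ$. Let $\mathcal G$ be the sum of shifts of $\mathcal L^G$ whose stalk at $G$ is $\mathcal L^F(-j)_G$. Extend the identity of this stalk and the map $\psi'_G$ to morphisms
$$\mathcal L^F(-j)\xrightarrow{\ \alpha\ }\mathcal G\xrightarrow{\ \beta\ }\mathcal F .$$
Then $\psi'-\beta\alpha$ vanishes at $G$, and agrees with $\psi'$ on faces not containing $G$. Repeating this step writes $\psi'$ as a finite sum of such composites. Therefore $\psi'(y)\in\operatorname{Rel}_{>F}(\mathcal F)\subset U$, and (3.6) is proved.

## 4. The Picard–Fuchs Ideal and the Large Radius Limit

### 4.1. Generators of the Picard–Fuchs ideal

We now prove (2.11). Let $F$ be any face and $c\in F^\circ$. We have $W(K^\circ)_c=I_F\Phi_c$. Writing $(E+c)$ for the ideal generated by the $E_u+\langle u,c\rangle$, we get
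$$\mathcal N_c=\big(I_F\cap(E+c)\big)\big/(E+c)I_F.\tag{4.1}$$

Choose $z$ supported on $A_F$ with $Az=-c$. The substitution $\theta\mapsto\theta+z$ identifies (4.1) with $\operatorname{Rel}(\mathcal R^F)$. For $G\ge F$ it preserves $X_G$, and it fixes the polynomials $q_\mu$ of stresses at $G$.

The space $X_G$ is also spanned by the $[\theta]_m$ with $c+Am\in G^\circ$. For such $m$,
$$q_\mu[\theta]_m\Phi_c=a^mq_\mu\Phi_{c+Am}.$$
By (3.6), $\mathcal N_c$ is therefore spanned by elements $a^mZ_{c+Am,\mu}\Phi_e$, with $\mu$ basic at faces $G\ge F$.

To pass to finitely many points we use the Euler equation. If $x\in M$ has weight $c$ and $h_H(c)\ne0$, then
$$x=-\frac1{h_H(c)}\sum_{i\notin H}h_H(\nu_i)\,a_i\,\partial_ix.\tag{4.2}$$
The weight of each $\partial_ix$ has a larger value of $h_H$, and no smaller value of any facet function. Iterating (4.2) shows that $\mathcal N$ is generated by its weight spaces with $c\in K$.

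Let $\mathcal N'\subset\mathcal N$ be the submodule generated by the operators listed in (2.11). We show by descending induction on $F$ that $\mathcal N_c\subset\mathcal N'$ for all $c\in F^\circ$. By the spanning property above, we need only consider the elements $q_\mu\Phi_c$ with $\mu$ basic at $F$.

Apply (4.2) to such an element, with a facet $H\not\supset F$. The terms with $i\notin F$ lie in $\mathcal N'$ by induction. For $i\in F$ we have $\partial_iq_\mu\Phi_c=q_\mu\Phi_{c+\nu_i}$. By iteration we may thus assume that $h_H(c)$ is as large as we like for all $H\not\supset F$. If $c_0\in C_F$ represents the class of $c$, then $c-c_0=Am$ with $m\in\mathbf N^{A_F}$. So $q_\mu\Phi_c=\partial^mq_\mu\Phi_{c_0}\in\mathcal N'$. In view of (2.6), this completes the proof of (2.11).

### 4.2. Optimality

> **(4.3)** *(a) Let $c\in F^\circ$ and let $\mu$ be basic at $F$. Then $Z_{c,\mu}$ is not in the left ideal generated by $\mathcal H$ and all the stress operators $Z_{c',\mu'}$ of the following three kinds: those with $c'\notin F$; those with $c'\in F^\circ$ and $c'-c\notin\mathbf ZA_F$; those with $c'\in F^\circ$ and $\mu'$ a basic stress other than $\mu$.*
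>
> *(b) Suppose that $A$ has no holes. Then each $C_F$ is a single point, and a face of codimension $2k+1$ contributes $g(F)$ generators, which can be taken of order at most $n-k$. The least $\delta$ such that $\mathcal J$ is generated by operators with coefficients of degree at most $\delta$ is*
> $$\delta=1+\max\{k\mid g(F)\ne0\text{ for some face }F\text{ of codimension }2k+1\}.$$

Let $\rho:\mathcal N_c\cong\operatorname{Rel}(\mathcal R^F)\to V_F$ be induced by $\pi_F$, with $z$ as in 4.1. It kills $\operatorname{Rel}_{>F}(\mathcal R^F)$ and all degrees other than $k+1$. The spanning set of 4.1 then gives
$$\rho(q_\mu\Phi_c)=[\mu],\qquad \rho\big(p(\theta)x\big)=p(z)\rho(x),\qquad\rho(a_i\mathcal N_{c+\nu_i})=0\quad(i\notin F).\tag{4.4}$$

For (a), consider an element $a^m\partial^{m'}q_{\mu'}\Phi_{c'}$ of weight $c$. By (4.4), $\rho$ kills it unless $m$ is supported on $A_F$. In that case the equation $c'+Am'=c+Am$ forces $c'\in F$, forces $m'$ to be supported on $A_F$, and gives $c'-c\in\mathbf ZA_F$. Only the third kind of operator remains. For it the element equals $[\theta]_mq_{\mu'}\Phi_c$, which is mapped to a multiple of $[\mu']$. Since the basic classes are linearly independent, (a) follows.

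For (b), the absence of holes gives $K\cap\mathbf ZA=\mathbf NA$, so the finite groups in (2.11) are trivial. Take $c=\nu_{B_F}$. Each $\nabla_{c+\nu_B}$ is then a monomial of degree $d_F+k+1-r=n-k$, and the coefficients of $Z_{c,\mu}$ have degree $k+1$. This gives the upper bound for $\delta$.

Conversely, let $g(F)\neq0$, and let $P\in\mathcal J$ be homogeneous for the weight, with coefficients of degree at most $k$. Consider an element $a^m\partial^{m'}P\Phi_e$ of weight $c$, with $m$ supported on $A_F$. Then $\partial^{m'}P\Phi_e=p(\theta)\Phi_{c+Am}$, where $\deg p\le k$ and $p\in I_F\cap(E+c+Am)$. Our element is $[\theta]_m\,p(\theta-m)\Phi_c$. The map $\rho$ kills $p(\theta-m)\Phi_c$ for reasons of degree, so it kills our element by (4.4). For other $m$ it does so as well. Since $\rho\ne0$, such operators $P$ cannot generate $\mathcal J$.

For hypersurfaces without holes this gives $\delta\le\lfloor n/2\rfloor+1$. The cross polytope attains this bound for every $n$. Indeed its vertex figures are cross polytopes, and in dimension $2k$ one has $g_k=\binom{2k}k-\binom{2k}{k-1}>0$.

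### 4.3. Principal parts for an arbitrary regular triangulation

Let $T$ be a regular triangulation of $A$. Let $\mathcal K_T\subset L\otimes\mathbf R$ be the pointed cone dual to its cone in the secondary fan. For $c\in K$, let $\gamma(c)\ge0$ be the unique rational vector supported on a simplex of $T$ with $A\gamma(c)=c$. Let $\lambda$ be a common denominator of these vectors.

Let $\mathcal O$ be the localization of $\mathbf C[a^l\mid l\in\mathcal K_T\cap\lambda^{-1}L]$ at the ideal of nonconstant monomials, and let $\mathfrak n$ be its maximal ideal. Let $\Lambda$ be the free $\mathcal O$-module on the elements $\phi_c=a^{\gamma(c)}\Phi_c$ $(c\in K)$. Then
$$\theta_i\phi_c=\gamma_i(c)\,\phi_c+a^l\phi_{c+\nu_i},\qquad l=\gamma(c)+\mathbf 1_i-\gamma(c+\nu_i).\tag{4.5}$$
By convexity $l\in\mathcal K_T$. Moreover $l=0$ exactly when $i$ and the support of $\gamma(c)$ together form a simplex of $T$.

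Let $\operatorname{Box}(T)$ be the finite set of lattice points $\xi\in K$ with all $\gamma_i(\xi)<1$. Any $c$ can be written as $\xi+Am$ with $m=\lfloor\gamma(c)\rfloor$, and then $\phi_c=[\theta-\gamma(\xi)]_m\phi_\xi$. Together with (4.5), this gives an isomorphism of $\mathbf C[\theta]$-modules
$$\Lambda/\mathfrak n\Lambda\ \cong\ R_T:=\bigoplus_{\xi\in\operatorname{Box}(T)}\mathbf C[\operatorname{star}\xi]\,\phi_\xi .\tag{4.6}$$
Here $\mathbf C[\operatorname{star}\xi]$ is the Stanley–Reisner ring of the closed star of the support of $\gamma(\xi)$. The summand $\xi=0$ is the Stanley–Reisner ring $\mathbf C[T]$. The other summands are the twisted sectors of [28].

Give $\phi_\xi$ the degree $\deg\xi$. Since stars are Cohen–Macaulay, $R_T$ is the stalk at $K$ of a monomial sheaf. The part of its space $X_F$ in degrees $\le s$ is spanned by the classes of the $\phi_c$ with $c\in F^\circ$ and $\deg c\le s$.

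A *relation* is an $\mathcal O$-linear combination of the $\phi_c$ with $c\in K^\circ$ which vanishes under the substitution $\Phi_c=\nabla_c\Pi$, for every period $\Pi$. Its *principal part* is its class in $X_K\subset R_T$. The Euler relations are the $E_u\phi_c$ with $c\in K^\circ$. The stress relations are the $q_\mu\phi_c$ with $c\in F^\circ$; they express the equations $a^{\gamma(c)}Z_{c,\mu}\Pi=0$.

> **(4.7)** *For every regular triangulation $T$, the principal parts of all relations form the space $X_K\cap(E)R_T$. This space is spanned by the principal parts of the Euler relations and the basic stress relations. As a $\mathbf C[\theta]$-module it is generated by those with $\deg c\le d$, a finite list which is the same for every $T$.*

By (3.6), the Euler and stress relations have principal parts spanning $X_K\cap(E)R_T$. Each $\phi_c$ with $c\in F^\circ$ is a $\mathbf C[\theta]$-multiple of some $\phi_{c'}$ with $c'\in F^\circ$ and all $\gamma_i(c')\le1$. This gives the last assertion. It remains to show that no other principal parts occur.

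Take a relation and clear its denominators. It defines a section of the Gauss–Manin bundle on the connected cover with coordinates $a_i^{1/\lambda}$. This section has no nonzero period, so it is zero. By (2.6) and flatness, the relation vanishes in $\mathbf C[a^{\pm1/\lambda}]\otimes M/\mathcal N$. By (2.11), it then vanishes in $\mathbf C[a^{\pm1/\lambda}]\otimes M(K)$. So it equals $\sum_{j=1}^dE_{u_j}\psi_j$, where the $u_j$ form a basis and each $\psi_j$ is a finite combination of terms $a^l\phi_c$ with $l\in\lambda^{-1}L$.

Choose an integral vector $\omega$ interior to the secondary cone of $T$, and give $a^l\phi_c$ the order $\omega\cdot l$. Suppose that the least order occurring in the $\psi_j$ is negative. By (4.5), the terms of that order form a syzygy of the $E_{u_j}$ on $\mathbf C[\lambda^{-1}L]\otimes R_T$. Since $R_T$ is free over $S$, this is a Koszul syzygy. The operators $E_{u_j}$ commute, so we may subtract the corresponding syzygy from $(\psi_j)$ without changing the sum. This raises the least order by at least $1/\lambda$.

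After finitely many steps all orders are nonnegative. Comparing the coefficients of $a^0$ then shows that the principal part lies in $(E)R_T$.

### 4.4. The intersection ring and the singular models of type III

Suppose now that every maximal simplex of $T$ contains $O$, as is the case at a large radius limit. The interior simplices are then exactly those containing $O$.

Let $\mathcal I\subset\mathbf C[\theta]$ be generated by $(E)$ and the Stanley–Reisner ideal of $T$, and put $\mathcal I_{quot}=\mathcal I:\theta^O$. In the situation of [1], $\mathbf C[\theta]/\mathcal I$ is the intersection ring of the ambient space of the mirror, and $\mathbf C[\theta]/\mathcal I_{quot}$ is the toric part of the intersection ring of the mirror hypersurface.

Let $\sigma\in T$ satisfy $\nu_\sigma\in F^\circ$, and let $\mu$ be basic at $F$. Define
$$J_{\sigma,\mu}=\sum_{B:\ \sigma\cup B\in T}\mu[B]\ \theta^{(\sigma\cup B)\setminus O}.\tag{4.8}$$

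The *indicial ideal* consists of the polynomials $J(\theta)$ such that some operator
$$J(\theta)+\sum_{0\ne l\in L\cap\mathcal K_T}a^lJ_l(\theta)$$
annihilates $\phi_e=a^O\Pi$ for all periods $\Pi$. We say that *the twisted sectors decouple* if the summands of $X_K$ with $\xi\neq0$ lie in $(E)R_T$.

> **(4.9)** *(a) The ideal $\mathcal I_{quot}$ is generated by $\mathcal I$ and the $J_{\sigma,\mu}$. If $T$ is unimodular, $J_{\sigma,\mu}$ is the principal part of the operator $a^\sigma Z_{\nu_\sigma,\mu}(a^O)^{-1}$, formed with $\nabla_c=\partial^{\gamma(c)-\mathbf 1_O}$.*
>
> *(b) The indicial ideal is contained in $\mathcal I_{quot}$. If the twisted sectors decouple, the two ideals are equal, and all indices are zero.*
>
> *(c) The twisted sectors decouple if $T$ is unimodular. They also decouple for every regular maximal triangulation of every reflexive polyhedron of dimension at most four, whatever its type.*

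For (a), apply (3.6) to the summand $\mathbf C[T]$, whose interior part is $\theta^O\mathbf C[T]$. In this ring $q_\mu\theta^\sigma=\theta^OJ_{\sigma,\mu}$, and $\theta^O$ is not a zero divisor. Dividing by it gives the generators of $\mathcal I_{quot}$.

In the unimodular case, the term $B$ of the operator is $\mu[B]\,a^l[\theta-\mathbf 1_O]_m$, where
$$m=\gamma(\nu_{\sigma\cup B})-\mathbf 1_O,\qquad l=\mathbf 1_{\sigma\cup B}-\gamma(\nu_{\sigma\cup B})\in\mathcal K_T .$$
We have $l=0$ exactly when $\sigma\cup B\in T$, and these terms add up to (4.8).

For (b), an operator with principal part $J$ gives a relation with principal part $\theta^OJ\in\mathbf C[T]$. So $J\in\mathcal I_{quot}$ by (4.7).

Conversely, assume that the twisted sectors decouple. Let $J\in\mathcal I_{quot}$, and choose $s\ge\deg J+r$. Let $\Lambda_s$ be the finite free $\mathcal O$-module on the $\phi_c$ with $c\in K^\circ$ and $\deg c\le s$. Consider the elements $\theta^m\phi_e$ with $|m|\le s-r$, and the Euler and stress relations lying in $\Lambda_s$. By (3.6), their classes span $\Lambda_s/\mathfrak n\Lambda_s$. By Nakayama's lemma they generate $\Lambda_s$.

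Again by (3.6), $J(\theta)\phi_e$ differs from a relation by an element of $\mathfrak n\Lambda_s$. Hence there is a relation
$$\Big(J(\theta)-\sum_mp_m\theta^m\Big)\phi_e,\qquad p_m\in\mathfrak n .$$
Multiply by a common denominator with constant term $1$, and keep only the terms with integral exponents. The result is still a relation, because $\mathbf C[a^{\pm1/\lambda}]$ is free over $\mathbf C[a^{\pm1}]$ on monomials. So $J$ is in the indicial ideal. As $\mathcal I_{quot}$ is homogeneous and of finite codimension, it has no zero other than the origin.

For (c), a unimodular triangulation has no twisted sectors. Now let $\Delta^*$ be reflexive with $n\le4$, and let $0\ne\xi\in\operatorname{Box}(T)$. Write $O=\{0\}$. Since $h_H(e)=1$ for every facet, $\gamma_0(\xi)$ is an integer and hence zero. So $\gamma(\xi)$ is supported on a boundary simplex which is not unimodular. Lattice segments and triangles with no further lattice points are unimodular. This simplex is therefore three dimensional, and interior to a facet $H$.

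Its star has no vertex outside $H$ other than $0$. Consequently the $\xi$-summand of $X_K$ is generated by $\theta_0\phi_\xi$, and $\theta_0\phi_\xi=E_{h_H}\phi_\xi$ in $R_T$. This proves (c). The same argument applies in any dimension, provided that all non-unimodular boundary simplices are interior to facets.

## 5. Applications to Calabi–Yau Hypersurfaces

In this section $r=1$, and $A$ consists of all lattice points of a reflexive polyhedron $\Delta^*$.

### 5.1. The extended GKZ system

For a facet $H$ the stress operator is, up to a scalar,
$$Z_c=\sum_{i\notin H}h_H(\nu_i)\,a_i\,\nabla_{c+\nu_i}\qquad(c\in H^\circ).\tag{5.1}$$
If $\deg c=1$, then $c$ is a lattice point interior to a facet of $\Delta^*$, that is, a root. In this case $c+\nu_i-e\in A$, and (5.1) is the first order operator of the corresponding infinitesimal automorphism. The extended system of [1,2] is generated by $\mathcal H$ and these operators.

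> **(5.2)** *The extended GKZ system generates $\mathcal J$ if and only if both of the following hold.*
>
> *(i) Each facet $H$ contains a root and satisfies $\mathbf ZA_H=\mathbf ZA\cap\mathbf RH$.*
>
> *(ii) $g(F)=0$ for every face $F$ of $K$ of odd codimension at least three.*

The conditions are sufficient by (2.11). They are necessary by (4.3)(a), because a root in $H$ lies in $\mathbf ZA_H$. For the polytope of all forms of degree $n+1$ on $\mathbf P^n$ both conditions hold, in agreement with [11].

### 5.2. Selected examples

For a threefold, (2.11) adds three kinds of operators to the GKZ system:

- the facet operators (5.1);
- for an edge of $\Delta^*$ lying in $m$ facets, $m-3$ operators;
- $g_2(\Delta^*)$ operators coming from ordinary bar and joint stresses on the triangulated boundary of $\Delta^*$.

If $\Delta^*$ is a simplex, as it is for all Fermat models, only the first kind occurs.

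**The mirror quintic.** Here $\nu_1+\dots+\nu_5=5\nu_0$. The ideal $\mathcal J$ is generated by $\mathcal H$ and the five operators
$$a_0\prod_{1\le i\le5,\ i\ne j}\partial_i+5a_j\partial_0^4\qquad(j=1,\dots,5).$$

**The mirror of the bicubic in $\mathbf P^2\times\mathbf P^2$.** Here $\nu_1+\nu_2+\nu_3=\nu_4+\nu_5+\nu_6=3\nu_0$, and $g_2(\Delta^*)=1$. At the apex, $I_F=(\theta_0,\ \theta_1\theta_2\theta_3,\ \theta_4\theta_5\theta_6)$. The degree three part of (4.1) is spanned by
$$\theta_0(\theta_1\theta_2-\theta_1\theta_4+\theta_4\theta_5)+3(\theta_1\theta_2\theta_3+\theta_4\theta_5\theta_6).$$
Modulo $\mathcal H$, the stress operator is therefore a multiple of
$$a_0(\theta_1\theta_2-\theta_1\theta_4+\theta_4\theta_5)+3(a_1a_2a_3+a_4a_5a_6)\,\partial_0^2 .$$
In terms of the two hyperplane classes, its principal part is $J_1^2-J_1J_2+J_2^2$. By (4.3)(b), operators with at most quadratic coefficients do not generate $\mathcal J$ for this model.

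**The type III model $X_9(3,2,2,1,1)$.** We use the numbering of [1]. The nonzero lattice points of $\Delta^*$ are the unit vectors $\nu_1^*,\dots,\nu_4^*$ and
$$\nu_5^*=(-3,-2,-2,-1),\qquad\nu_6^*=(-1,-1,-1,0).$$
Two points outside $\Delta^*$ are also used there, $\nu_7^*=(-2,-1,-1,0)$ and $\nu_8^*=(-1,0,0,0)$. The point $c=(2,\nu_8^*)$ is interior to the cone over the facet $\langle2,3,4,5\rangle$. For this point, (5.1) gives
$$a_0\,\Phi_{(3,\nu_8^*)}+3a_1\,\Phi_{(3,0)}+a_6\,\Phi_{(3,\nu_7^*)}=0 .$$
This is the first of the charge two relations which [1] derives from the Jacobian ring, where the denominator of $3a_1$ should read $a_6$. Here it is read off from the polyhedron.

## 6. Conclusion and Discussions

The combinatorial data determine the whole Picard–Fuchs ideal, through the formulas (2.5), (2.8) and (2.10). Neither a factorization nor a computation in the Jacobian ring is needed. The same relations give the principal parts in every phase. For threefold hypersurfaces of all three types, the indicial ring at the large radius limit is the toric part of the intersection ring of the mirror.

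Three limits of these results should be noted. First, the bounds in (4.3)(b) assume that $A$ has no holes. In the presence of holes the operators $\nabla_c$ are explicit but may have large order, and we have not determined the least possible order. Second, (4.3) and (5.2) concern ideals in the Weyl algebra, and fewer operators may suffice once rational coefficients are allowed. Third, when the twisted sectors do not decouple, we make no claim of equality in (4.9)(b). The complete description of the principal parts is then (4.7), which includes these sectors.
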